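\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Almost embeddable 2-complexes:\\ A Hanani--Tutte theorem in three dimensions, up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $2$-complex is homotopy equivalent to one that embeds in $\R^3$ as soon as its eighth barycentric subdivision can be mapped to $\R^3$ with disjoint simplices kept disjoint. Nothing is assumed about its link graphs or its fundamental group. Hence the question of Marde\v{s}i\'c and Segal, whether quasi-embeddable polyhedra embed, has a positive answer in $\R^3$ up to homotopy equivalence.

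The main step shows that the class of fundamental groups of compact submanifolds of the $3$-sphere is closed under retracts.
\end{abstract}

\section{Introduction}

By the Hanani--Tutte theorem \cite{Tutte}, a graph is planar if it has a drawing in which any two non-adjacent edges cross an even number of times. In particular, a drawing in which only adjacent edges cross already certifies planarity.

Several theorems on planar graphs now have counterparts for $2$-complexes in $\R^3$. Carmesin \cite{C1} proved a Kuratowski theorem for simply connected $2$-complexes. Carmesin and Mihaylov \cite{CM} extended the forbidden minor description of outerplanar graphs by studying embeddings of cones, which are again simply connected. For general $2$-complexes there is a further, global obstacle: most groups are not fundamental groups of polyhedra in $\R^3$. Here we prove a Hanani--Tutte theorem that overcomes this obstacle and applies to all $2$-complexes.

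A map from a simplicial complex to $\R^3$ is an \emph{almost embedding} if disjoint simplices have disjoint images. The main result is as follows.

\begin{thm}\label{main}
If the eighth barycentric subdivision of a $2$-complex $C$ almost embeds in $\R^3$, then $C$ is homotopy equivalent to a $2$-complex that embeds in $\R^3$.
\end{thm}

The number eight is not optimised; what matters is that it does not depend on $C$. The next two examples show that neither a parity condition nor a purely homotopy theoretic condition can replace the hypothesis.

\begin{eg}
The counterpart in $\R^3$ of the even-crossing condition is the existence of an equivariant map from the deleted product of $C$ to the $2$-sphere. A special spine of the Poincar\'e homology sphere has such a map \cite{GS}. It is not homotopy equivalent to a polyhedron in $\R^3$, since its fundamental group has torsion.
\end{eg}

\begin{eg}\label{dunwoody}
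The hypothesis of Theorem \ref{main} implies that $C$ is homotopy dominated by a polyhedron in $\R^3$. A $2$-complex of Dunwoody \cite{Dun} is dominated by such a polyhedron without being homotopy equivalent to one; see Section \ref{further}.
\end{eg}

A compact metric space \emph{quasi-embeds} in $\R^d$ if for every $\varepsilon>0$ it has a map to $\R^d$ all of whose fibres have diameter less than $\varepsilon$. In 1967, Marde\v{s}i\'c and Segal \cite{MS} asked whether every polyhedron that quasi-embeds in $\R^d$ embeds in $\R^d$. This is true in the plane and false for every $d\geq 4$ \cite{SS,SSS}. For $d=3$ we obtain the following.

\begin{cor}\label{quasi}
Every compact polyhedron that quasi-embeds in $\R^3$ is homotopy equivalent to a polyhedron in $\R^3$.
\end{cor}

Both results rest on a theorem about groups, Lemma \ref{retract}: \emph{every retract of the fundamental group of a compact submanifold of $S^3$ is itself the fundamental group of a compact submanifold of $S^3$.} The corresponding statement for subgroups is false, as the double cover of the trefoil complement has torsion in its first homology.

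\begin{rem}
Theorem \ref{main} does not say that $C$ itself embeds, so the question of Marde\v{s}i\'c and Segal in its original form is not settled here. What the theorem shows is that no counterexample in $\R^3$ can be detected by an invariant of homotopy type. Proposition \ref{exact} gives a class of complexes for which we do obtain an embedding of $C$.
\end{rem}

{\bf Related Results.} Embeddability of $2$-complexes in $\R^3$ is decidable \cite{MSTW} and NP-hard \cite{dMRST}. Almost embeddings in higher dimensions are studied in \cite{SS,SSS,ST}, and their relation to embeddings of $2$-complexes in $\R^3$ is raised as a problem in \cite{AMS}. Borsuk asked whether a compactum that is shape dominated by one in $\R^d$ has the shape of one in $\R^d$, and Kadlof \cite{Kad} showed that it need not. Our Core Lemma determines exactly when the answer is positive for $2$-complexes in $\R^3$.

The proof of Lemma \ref{retract} combines the torus decomposition with an embedding theorem of Anderson, Canary and McCullough \cite{ACM}. The rest of the argument builds a dual graph for a complex that is not embedded. This is in the spirit of the planarity criteria of Whitney and Mac~Lane, and of Carmesin's dual matroids \cite{C4}. It uses the structure trees of Dicks and Dunwoody \cite{DD}, and the connection between torsion and total unimodularity found in \cite{DHK}.

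Section \ref{basic} fixes the terminology and constructs an approximate inverse of an almost embedding. Section \ref{core} leads to the Core Lemma, Lemma \ref{corelemma}. Section \ref{techniques} proves the two lemmas behind it and then deduces Theorem \ref{main}. Section \ref{further} contains the proof of Corollary \ref{quasi} and other consequences.

\section{Basic definitions and initial approaches}\label{basic}

A \emph{$2$-complex} is a finite simplicial complex of dimension at most two, and its triangles are its \emph{faces}. It is \emph{embeddable} if it embeds piecewise linearly in $\R^3$. A connected compact $3$-manifold with non-empty boundary collapses to a $2$-complex, so every compact polyhedron in $\R^3$ is homotopy equivalent to an embeddable $2$-complex. Our general reference for $3$-manifolds is \cite{AFW}.

\begin{defn}
For a point $x$ of a $2$-complex, let $x_v$ be its barycentric coordinate at the vertex $v$, and let $|x-y|=\max_v|x_v-y_v|$. The \emph{carrier} of $x$ is the smallest closed simplex containing $x$. A point of a face is \emph{central} if all three of its coordinates exceed $1/10$.
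\end{defn}

\begin{defn}
A continuous map $f\colon C\to\R^3$ is \emph{fine} if $f(x)=f(y)$ implies $|x-y|<1/10$.
\end{defn}

\begin{obs}\label{isfine}
An almost embedding of the eighth barycentric subdivision of $C$ is fine.
\end{obs}
\begin{proof}
The simplices of this subdivision have diameter at most $(2/3)^8<1/20$. Two points with the same image lie in simplices that meet.
\end{proof}

By compactness, small perturbations of a fine map are fine. So we assume from now on that fine maps are piecewise linear and in general position.

\begin{defn}
A space $X$ is \emph{dominated} by a space $N$ if there are maps $f\colon X\to N$ and $g\colon N\to X$ with $gf$ homotopic to the identity. A subgroup $H$ of $G$ is a \emph{retract} if some homomorphism $G\to H$ is the identity on $H$.
\end{defn}

If $X$ and $N$ are connected and $N$ dominates $X$, then $f_*$ identifies $\pi_1(X)$ with a retract of $\pi_1(N)$.

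\begin{lem}\label{inverse}
Let $f\colon C\to\R^3$ be fine. Then there are a regular neighbourhood $N$ of $f(C)$ and a map $g\colon N\to C$ such that:
\begin{enumerate}
\item[(1)] for every $x\in C$, the map $g$ sends a neighbourhood of $f(x)$ into the carrier of $x$;
\item[(2)] if $gf(x)$ is the barycentre of a face, then $x$ is a central point of that face.
\end{enumerate}
In particular, $N$ dominates $C$.
\end{lem}
\begin{proof}
Let $\delta=1/10$. Cover $f(C)$ by finitely many open sets $U_i$ such that every point of $f^{-1}(U_i)$ is at distance less than $\delta$ from some fixed point $x^i$. Take a partition of unity $(\varphi_i)$ subordinate to this cover and put $y(p)=\sum_i\varphi_i(p)x^i$, a vector indexed by the vertices of $C$. Then $|y(f(x))-x|<\delta$ for all $x\in C$. Choose $N$ inside the open set of those $p$ for which $|y(p)-x|<\delta$ for some $x\in C$.

For such $p$ and $x$, consider the vector with coordinates $\max(y(p)_v-\delta,0)$. Its support is contained in that of $x$. It is non-zero, as some coordinate of $x$ is at least $1/3$. Let $g(p)$ be this vector, scaled to have sum one. Then $g(p)$ lies in the carrier of $x$, which gives (1).

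In the situation of (2), the three coordinates of $y(f(x))$ at the vertices of the face are equal. So the three coordinates of $x$ differ by less than $2\delta$, and each exceeds $1/3-4\delta/3>\delta$. Finally, by (1) the straight-line homotopy joins $gf$ to the identity.
\end{proof}

\begin{lem}\label{torsion}
(Folklore) If $U$ is a compact $3$-dimensional submanifold of the interior of a simply connected $3$-manifold, then $H_1(U)$ is torsion-free.
\end{lem}
\begin{proof}
Let $p$ be a prime. A mod $p$ $2$-cycle in the interior of $U$ has a mod $p$ winding number around each point outside it. These numbers form a $3$-chain in $U$, which shows that the cycle is homologous in $U$ to a combination of components of $\partial U$. So $H_2(U)\to H_2(U;\F_p)$ is onto, and $H_1(U)$ has no $p$-torsion.
\end{proof}

\section{Core Lemma}\label{core}

In this section we reduce the homotopy type of a $2$-complex to its first two homotopy groups, and state the Core Lemma.

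\begin{defn}
A group is \emph{spatial} if it is the fundamental group of a connected compact $3$-dimensional submanifold of $S^3$ with non-empty boundary.
\end{defn}

\begin{lem}\label{spatial}
A group is spatial if and only if it is the free product of a free group of finite rank and finitely many groups $\pi_1(N_j)$, where each $N_j\subseteq S^3$ is compact and irreducible with non-empty incompressible boundary. Every spatial group is the fundamental group of an aspherical compact submanifold of $S^3$ with non-empty boundary. In particular, it is torsion-free.
\end{lem}
\begin{proof}
Cut a submanifold of $S^3$ along its essential spheres and cap these off. The summands embed in $S^3$, since every sphere in $S^3$ bounds a ball on both sides. Cutting the summands along compressing discs gives the manifolds $N_j$. Conversely, a boundary connected sum of solid tori and such manifolds $N_j$ can be formed inside $S^3$, and it is aspherical by the sphere theorem.
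\end{proof}

We regard $\pi_2(C)$ as a module over the group ring of $\pi_1(C)$. It equals the group of integral $2$-cycles of the universal cover $\wt C$.

\begin{lem}\label{wedge}
Let $C$ be a connected $2$-complex whose fundamental group is spatial. Then $\pi_2(C)$ is finitely generated. If it is free, then $C$ is homotopy equivalent to an embeddable $2$-complex.
\end{lem}
\begin{proof}
Let $Y\subseteq S^3$ be an aspherical submanifold as in Lemma \ref{spatial} with $\pi_1(Y)\cong\pi_1(C)$, and let $Y_0$ be a $2$-complex to which it collapses. Schanuel's lemma, applied to the chain complexes of the universal covers of $Y_0$ and $C$, shows that $\pi_2(C)$ is finitely generated.

Suppose that $\pi_2(C)$ is free of rank $k$. As $Y_0$ is $2$-dimensional, some map $Y_0\to C$ induces an isomorphism of fundamental groups. Extend it to the wedge of $Y_0$ with $k$ spheres by sending the spheres to a basis of $\pi_2(C)$. The extension induces isomorphisms on the homology of the universal covers, so it is a homotopy equivalence. The wedge is homotopy equivalent to $Y$ with $k$ open balls removed.
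\end{proof}

\begin{lem}\label{corelemma}
(Core Lemma) A connected $2$-complex $C$ is homotopy equivalent to an embeddable $2$-complex if and only if it is dominated by an embeddable $2$-complex and $\pi_2(C)$ is a free module.
\end{lem}

\section{Main techniques}\label{techniques}

The Core Lemma and Theorem \ref{main} both follow from two lemmas, one for each homotopy group.

\begin{lem}\label{retract}
Every retract of a spatial group is spatial.
\end{lem}

\begin{lem}\label{free}
If a connected $2$-complex $C$ has a fine map to $\R^3$, then $\pi_2(C)$ is a free module.
\end{lem}

We prove them in this order, and combine them in the last subsection.

\subsection{Proof of Lemma \ref{retract}}

We will cut the ambient manifold along tori, realise the part of the retract that lies in each piece by a submanifold of that piece, and glue. The resulting submanifold has the right fundamental group abstractly; it need not represent the given subgroup.

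We first quote four results on Kleinian groups. All these groups are torsion-free, and $\Lambda(A)$ denotes the limit set of $A$. The first result follows from the tameness theorem and Canary's covering theorem; see \cite{AFW,Can}.

\begin{thm}\label{tame}
A finitely generated subgroup of a geometrically finite Kleinian group $\Gamma$ is geometrically finite, unless it has a non-elementary subgroup of finite index that has infinite index in its normaliser in $\Gamma$.
\end{thm}

\begin{thm}[Susskind and Swarup \cite{SuSw}]\label{susskind}
Let $A$ and $B$ be geometrically finite subgroups of a Kleinian group. Every point of $\Lambda(A)\cap\Lambda(B)$ lies in $\Lambda(A\cap B)$ or is \emph{exceptional}, meaning that its stabilisers in $A$ and in $B$ are cyclic parabolic groups which together generate a group of rank two.
\end{thm}

A \emph{generalised web group} is a finitely generated Kleinian group with non-empty domain of discontinuity in which every component of that domain has a quasifuchsian stabiliser. All these components are Jordan domains, so the limit set is connected and has no cut point. By a \emph{block} we mean a geometrically finite generalised web group or a lattice.

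\begin{thm}[Abikoff and Maskit \cite{AM}]\label{abikoff}
Let $A$ be a non-elementary geometrically finite group that does not split freely relative to its parabolic subgroups. Then $A$ acts with finite quotient on a bipartite tree, as follows. The vertices of one class correspond to the maximal parabolic subgroups of $A$, which are their stabilisers. The stabiliser $R$ of a vertex of the other class is a block. The edges at this vertex correspond to the maximal parabolic subgroups of $R$, which are their stabilisers. Two edges at the same parabolic vertex have the same stabiliser.
\end{thm}

In topological terms, one cuts the pared manifold of $A$ along a maximal family of disjoint, non-parallel, essential annuli that join the parabolic locus to the rest of the boundary. The pieces have no accidental parabolics, and so their groups are blocks \cite[Lemma 3.2]{ACM}.

\begin{thm}[{Anderson, Canary and McCullough \cite[Proposition 4.2]{ACM}}]\label{carriers}
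Let $R_1,\dots,R_n$ be generalised web subgroups of a Kleinian group $\Gamma$. Suppose that whenever $\gamma\in\Gamma$, and $i\neq j$ or $\gamma\notin R_i$, the set $\gamma\Lambda(R_j)$ differs from $\Lambda(R_i)$ and lies in the closure of a component of the complement of $\Lambda(R_i)$. Remove open cusp neighbourhoods from $\mathbb H^3/\Gamma$. Then what remains contains disjoint compact submanifolds $Y_1,\dots,Y_n$, where $Y_i$ is the embedded image of a relative compact core of $\mathbb H^3/R_i$.
\end{thm}

Thus $\pi_1(Y_i)=R_i$, and $Y_i$ meets the boundaries of the cusps in incompressible annuli and tori, one for each conjugacy class of maximal parabolic subgroups of $R_i$.

\begin{proof}[Proof of Lemma \ref{retract}]
Let $H$ be a retract of a spatial group. It is finitely generated and torsion-free, so it is a free product of a free group and of one-ended groups. Each one-ended factor is again a retract. By Kurosh's theorem it lies in a conjugate of one of the groups $\pi_1(N_j)$ of Lemma \ref{spatial}, and it is a retract of that conjugate. Free products of spatial groups are spatial.

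So we may assume that $H$ is one-ended and that $r\colon G\to H$ is a retraction, where $G=\pi_1(N)$ and $N\subseteq S^3$ is irreducible with non-empty incompressible boundary. As $\Z^2$ is spatial, we may also assume that $H$ is not abelian.

Cut $N$ along the tori of its JSJ decomposition. Each \emph{piece} is Seifert fibred or, by Thurston's hyperbolisation theorem, has a geometrically finite hyperbolic structure whose cusps are its boundary tori. Let $\Tc$ be the bipartite tree whose vertices are the lifts to the universal cover of the pieces and of the tori. Here we include the boundary tori of $N$, which give leaves. We speak of \emph{hyperbolic}, \emph{Seifert} and \emph{torus} vertices. For a vertex $w$, let $G_w$ be its stabiliser and let $H_w=H\cap G_w$.

A submanifold of $S^3$ contains no Klein bottle and no non-separating torus, and its first homology is torsion-free. Hence the base of a Seifert piece is a planar orbifold with $n\geq1$ boundary circles, whose cone points have pairwise coprime orders $p_i$. At a Seifert vertex $v$ we therefore have
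\begin{equation}\label{seifert}
G_v=\langle\, h,\ c_1,c_2,\dots,\ b_1,\dots,b_{n-1}\mid h\text{ central},\ c_i^{p_i}=h^{q_i}\,\rangle ,
\end{equation}
with $q_i$ coprime to $p_i$. Here $\langle h\rangle$ is the \emph{fibre group}, and the groups $\langle h,b_j\rangle$ belong to all but one of the boundary tori; the omitted torus can be chosen freely.

Call an element of $G_t$, for a torus vertex $t$, \emph{transverse} if it is non-trivial and lies in the fibre group of no neighbour of $t$. We use the following standard facts; see \cite[Section 2.5]{AFW}.
\begin{itemize}
\item A loxodromic element of a hyperbolic vertex group has infinite cyclic centraliser in $G$.
\item A transverse element of $G_t$ fixes no other torus vertex and has centraliser $G_t$.
\item A non-trivial element of the fibre group of $v$ has centraliser $G_v$ and fixes no other vertex in the orbit $Gv$. The fibre groups of the two neighbours of a torus vertex meet trivially.
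\end{itemize}
Two properties of $r$ will also be used throughout. If $x\in H$, then $r$ maps the centraliser of $x$ into itself. If $y$ is conjugate to an element of $H$, then $y$ is conjugate to $r(y)$.

Call a vertex $w$ \emph{stable} if $r(G_w)=H_w$ and $H_w$ fixes no other vertex of $Gw$.

\begin{sublem}\label{stable}
Stable vertices in the same $G$-orbit are in the same $H$-orbit.
\end{sublem}
\begin{proof}
Let $w$ and $w'$ be two such vertices. As $G=H\cdot\ker r$, we may assume that $w'=\ell w$ with $\ell\in\ker r$. Then $H_{w'}=r(\ell G_w\ell^{-1})=r(G_w)=H_w$. So $H_w$ fixes $w'$, and $w'=w$.
\end{proof}

Call a torus vertex $t$ \emph{special} if $H_t$ contains a transverse element.

\begin{sublem}\label{tori}
A special vertex $t$ is stable, and $H_t$ is $G_t$ or a cyclic direct summand of $G_t$. In the second case, every element of $G_t$ that is conjugate into $H$ lies in $H_t$.
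\end{sublem}
\begin{proof}
The group $G_t$ is the centraliser of an element of $H$. So $r(G_t)=H_t$, and the first sentence follows. Suppose that $H_t$ is cyclic, so that all its non-trivial elements are transverse. Let $b\in G_t$ be non-trivial and conjugate into $H$. Then $r(b)=\gamma b\gamma^{-1}$ for some $\gamma\in G$. This is a non-trivial element of $H_t$ that fixes $\gamma t$, so $\gamma\in G_t$. As $G_t$ is abelian, $b=r(b)$.
\end{proof}

Call a Seifert vertex \emph{vertical} if $H$ meets its fibre group non-trivially.

\begin{sublem}\label{vertical}
A vertical vertex $v$ is stable, and $h\in H$. The group $F'=H_v/\langle h\rangle$ is a retract of $F=G_v/\langle h\rangle$. It contains a conjugate of the image of each $\langle c_i\rangle$, and every finite subgroup of $F'$ is conjugate in $F'$ into one of these.
\end{sublem}
\begin{proof}
Some power $h^k\neq1$ lies in $H$ and has centraliser $G_v$. So $r(G_v)=H_v$, and $v$ is stable. As $h$ is central in $G_v$, we have $(r(h)h^{-1})^k=1$, so $r(h)=h$. Thus $r$ induces a retraction $F\to F'$.

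Now $r(c_i)^{p_i}=h^{q_i}$ with $q_i$ coprime to $p_i$, so the image of $r(c_i)$ in $F$ has order exactly $p_i$. The group $F$ is the free product of a free group and cyclic groups of the pairwise coprime orders $p_i$. So this image generates a conjugate of the $i$-th finite factor. The last assertion holds because subgroups of a retract that are conjugate in the whole group are conjugate in the retract.
\end{proof}

Since $H$ is not abelian, it fixes no torus vertex. Let $\Sc_0$ be the vertex of $\Tc$ fixed by $H$ if there is one, and the minimal $H$-invariant subtree otherwise. Then $\Sc_0/H$ is finite, and $\Sc_0$ has no leaves unless it is a single vertex. As $H$ is one-ended, all edge stabilisers in $\Sc_0$ are non-trivial. Each $H_v$ is finitely generated, and it does not split freely relative to the stabilisers of the edges of $\Sc_0$ at $v$.

If a vertex $v$ of $\Sc_0$ is hyperbolic, or Seifert but not vertical, then $H_v$ is non-abelian. Indeed, either $H_v=H$, or $H_v$ contains non-commuting elements from two of its edge stabilisers. Call the Seifert vertices of $\Sc_0$ that are not vertical \emph{horizontal}.

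\begin{sublem}\label{horizontal}
A horizontal vertex $v$ is stable, and no vertex of $Gv$ is vertical. Its piece is a product of a surface and a circle, and $H_v$ is the fundamental group of a section.
\end{sublem}
\begin{proof}
The group $H_v$ injects into the orbifold group $F=G_v/\langle h\rangle$. Its image has finite index. Otherwise a compact core of the corresponding cover of the base would have a boundary circle that covers no boundary circle of the base, and $H_v$ would split freely relative to its peripheral subgroups.

Every subgroup of finite index in $H_v$ is non-abelian, and so fixes only the vertex $v$ of $\Tc$. Hence the centraliser of $H_v$ lies in $G_v$, and it is $\langle h\rangle$. So $r(h)\in H\cap\langle h\rangle=1$. In particular, no non-trivial power of $h$ is conjugate into $H$, and no vertex of $Gv$ is vertical.

Each $\gamma\in G_v$ commensurates $H_v\langle h\rangle$, so $r(\gamma)$ commensurates $H_v$ and thus fixes $v$. Hence $r(G_v)=H_v$, and $v$ is stable. Moreover, $r$ induces a retraction of $F$ onto a subgroup of finite index. Its kernel is a finite normal subgroup of $F$, so it is trivial. Thus $G_v=H_v\times\langle h\rangle$. It follows that $F$ is torsion-free, that the piece is a product, and that $H_v$ is the group of a section.
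\end{proof}

\begin{sublem}\label{malnormal}
If $\gamma\notin H$, then $H\cap\gamma H\gamma^{-1}$ contains no loxodromic element of a hyperbolic vertex group.
\end{sublem}
\begin{proof}
Let $x=\gamma y\gamma^{-1}$ with $x,y\in H$. Applying $r$ gives $x=r(\gamma)\,y\,r(\gamma)^{-1}$. So $\gamma r(\gamma)^{-1}$ is a non-trivial element of $\ker r$ that commutes with $x$. If $x$ were loxodromic, its centraliser would be infinite cyclic, and $r$ would be injective on it because $r(x)=x$.
\end{proof}

Let $v$ be a hyperbolic vertex of $\Sc_0$. By Sublemma \ref{malnormal} and Theorem \ref{tame}, the group $H_v$ is geometrically finite. So Theorem \ref{abikoff} applies to it.

We now enlarge and refine $\Sc_0$ in three steps.
\begin{enumerate}
\item Add every torus vertex $t$ with $H_t\neq1$ that is adjacent to a hyperbolic or horizontal vertex of $\Sc_0$.
\item Add every vertical vertex adjacent to a torus vertex that is now present.
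\item Replace each hyperbolic vertex $v$ by the tree of Theorem \ref{abikoff} for $H_v$, identifying the parabolic vertices of that tree with the torus vertices adjacent to $v$.
\end{enumerate}
The result is a tree $\Sc$ on which $H$ acts with finite quotient. Its vertices are torus vertices, \emph{block vertices}, horizontal vertices and vertical vertices. Thus $H$ is the fundamental group of a graph of groups on $\Sc/H$. Our aim is to realise this graph of groups inside $N$.

\begin{sublem}\label{blocks}
Let $M$ be a hyperbolic piece. The block vertices of $\Sc/H$ over $M$ are realised by disjoint compact submanifolds of $M$. Each has the block as its fundamental group, and meets the boundary tori of $M$ in one annulus or torus for each edge at its vertex.
\end{sublem}
\begin{proof}
Fix a vertex $v$ of $\Tc$ over $M$ and let $\Gamma=G_v$. Consider the pairs consisting of a coset $\gamma H$ with $\gamma^{-1}v\in\Sc_0$, and a block vertex of the tree of Theorem \ref{abikoff} for $A=\Gamma\cap\gamma H\gamma^{-1}$. (We use the conjugate by $\gamma$ of the tree chosen at $\gamma^{-1}v$.) The group $\Gamma$ permutes these pairs, and the stabiliser of a pair is its block. The orbits correspond to the block vertices of $\Sc/H$ over $M$.

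We claim that the blocks $R$ and $R'$ of two distinct pairs satisfy
\begin{equation}\label{onepoint}
|\Lambda(R)\cap\Lambda(R')|\leq1 .
\end{equation}
Suppose first that the cosets are equal. Then $R\cap R'$ fixes a parabolic vertex, so its limit set has at most one point. There is no exceptional point for $R$ and $R'$, because edges at a common parabolic vertex have equal stabilisers. So Theorem \ref{susskind} gives (\ref{onepoint}).

Now suppose that the cosets differ, and let $A\supseteq R$ and $A'\supseteq R'$ be the corresponding subgroups of $\Gamma$. By Sublemma \ref{malnormal}, the group $A\cap A'$ has no loxodromic element, so its limit set has at most one point. An exceptional point for $A$ and $A'$ would give a torus vertex $t$ adjacent to $v$ such that $A\cap G_t$ and $A'\cap G_t$ are cyclic and independent. As $t$ has at most one Seifert neighbour, one of these two groups, say the first, has a transverse generator. After conjugating we may assume that $A=H_v$. Then Sublemma \ref{tori} puts the second group inside the first, a contradiction. So Theorem \ref{susskind} gives $|\Lambda(A)\cap\Lambda(A')|\leq 1$, and (\ref{onepoint}) follows.

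If some block is a lattice, then by (\ref{onepoint}) there is only one pair. Its block is $\Gamma$, and we take $M$ itself. Otherwise all blocks are generalised web groups. As $\Lambda(R')$ has no cut point, (\ref{onepoint}) shows that $\Lambda(R')\setminus\Lambda(R)$ is connected. So $\Lambda(R')$ lies in the closure of one component of the complement of $\Lambda(R)$. Now apply Theorem \ref{carriers} to representatives of the orbits.
\end{proof}

By Sublemmas \ref{stable} and \ref{horizontal}, there is at most one horizontal vertex of $\Sc/H$ over each Seifert piece. We realise it by a thickened section. This meets each boundary torus of the piece in one annulus, and these annuli correspond to the edges at the vertex.

Replace each torus $T$ of the decomposition by a collar $T\times[0,1]$. The annuli and tori in which the submanifolds constructed so far meet the collars are called \emph{ports}. They are pairwise disjoint. Call a piece \emph{vertical} if $\Sc$ has a vertical vertex over it. No ports lie on the side of a vertical piece, by Sublemma \ref{horizontal}. Let $T$ be a torus that has a lift in $\Sc$. There are two cases.

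\medskip
\emph{Case 1: all lifts of $T$ in $\Sc$ are special.} By Sublemmas \ref{stable} and \ref{tori} they form a single $H$-orbit; let $t$ be one of them. If $H_t=G_t$, we realise $t$ by the whole collar. If $H_t$ is cyclic, then all ports on both sides of the collar are annuli whose cores generate $H_t$. We then realise $t$ by a product of an annulus and an interval that runs across the collar and contains all these ports.

If $T$ is adjacent to a vertical piece, then the fibre of that piece is conjugate into $H$ and is not transverse. So $H_t=G_t$ by Sublemma \ref{tori}, and the neighbour of $t$ over that piece is a vertical vertex of $\Sc$. In this situation we call $T$ \emph{marked}.

\medskip
\emph{Case 2: some lift $t$ of $T$ in $\Sc$ is not special.} Then $H_t$ lies in the fibre group of a neighbour of $t$, which is a vertical vertex over some piece $V$. By the construction of $\Sc$, every lift of $T$ in $\Sc$ has a neighbour on the side away from $V$. For $t$ this neighbour is not vertical, since the two fibre groups meet trivially. So it gives a port, which is an annulus parallel to the fibres of $V$. All other ports on $T$ are disjoint from this one, so they are parallel annuli too.

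Consequently every lift $t'$ of $T$ in $\Sc$ has a vertical neighbour $v'$ over $V$, and $H_{t'}\subseteq H_{v'}$. We contract all these edges $t'v'$ in $\Sc$, which changes no stabiliser of a vertical vertex. Correspondingly we absorb the collar of $T$ into $V$, extending the fibration so that the ports are unions of fibres.

\medskip
It remains to treat the vertical vertices. Let $V$ be a vertical piece, including its absorbed collars. By Sublemmas \ref{stable} and \ref{vertical} there is exactly one vertex of $\Sc/H$ over $V$; let $v$ represent it. After the contractions, it has one edge for each marked torus of $V$ and one edge, with group $\langle h\rangle$, for each port on an absorbed collar. The group $H_v$ contains a $G_v$-conjugate of the group of each marked torus.

\begin{sublem}\label{realise}
There is a submanifold $Y_V$ of $V$ that meets $\partial V$ exactly in the marked tori and these ports, together with an isomorphism $\pi_1(Y_V)\to H_v$ that fixes $h$ and is given by a conjugation in $G_v$ on the group of each marked torus.
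\end{sublem}
\begin{proof}
Let $F$ and $F'$ be as in Sublemma \ref{vertical}. In (\ref{seifert}), let the omitted boundary torus be an unmarked one if possible. By Kurosh's theorem and Sublemma \ref{vertical}, the group $F'$ is the free product of one conjugate of each finite factor of $F$, one conjugate of $\langle b_j\rangle$ for each marked torus other than the omitted one, and a free group of some finite rank $k$.

If all boundary tori are marked, this says that $F'\cong F*F_k$, where $F_k$ is free of rank $k$. As $F'$ is a quotient of $F$, abelianising gives $k=0$. The group $F$ is Hopfian, so the retraction $F\to F'$ is injective. Hence $H_v=G_v$, and we take $Y_V=V$.

Otherwise, choose a connected graph in the base of $V$ as follows. It contains the cone points and the marked boundary circles. It meets the other boundary circles in exactly one point of each arc that lies below a port. Apart from the marked circles, its only cycles are $k$ small loops. Let $Y_V$ be the preimage of a regular neighbourhood of this graph that meets the unmarked circles exactly in those arcs.

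Both $\pi_1(Y_V)$ and $H_v$ are generated by the central element $h$, one conjugate of each $c_i$, one conjugate of $b_j$ for each marked torus, and $k$ further elements. In both groups the only other relations say that the $p_i$-th power of the conjugate of $c_i$ is $h^{q_i}$. Matching the generators gives the isomorphism.
\end{proof}

Let $Y\subseteq N$ be the union of all the submanifolds we have constructed. They are glued along incompressible annuli and tori in the pattern of the contracted graph $\Sc/H$. The vertex groups are those of our graph of groups, and the edge groups are included in the same way up to conjugation in the vertex groups. By van Kampen's theorem, $Y$ is a connected compact submanifold with $\pi_1(Y)\cong H$. So $H$ is spatial.
\end{proof}

\subsection{Proof of Lemma \ref{free}}

The plan is to describe the $2$-cycles of the universal cover as the finite cuts of a graph, and then to find an invariant basis of non-crossing cuts. Graphs may be infinite and may have loops and parallel edges. A \emph{cut} is the set of edges between the two classes of a bipartition of the vertices, and a \emph{bond} is a minimal non-empty cut. Cuts are added modulo $2$.

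\begin{thm}[{Dicks and Dunwoody \cite[Chapter II, Theorems 1.5 and 2.20]{DD}}]\label{dicks}
Let a group act on a connected graph $D$, and let $n\geq1$. Then the group acts on a tree $S$, and there is an equivariant map $\phi\colon V(D)\to V(S)$ with the following properties. The edges of $S$ induce, via $\phi$, distinct bonds of $D$ with at most $n$ edges. Every cut of $D$ with at most $n$ edges is a finite sum of these bonds.
\end{thm}

\begin{thm}[{Camion; see \cite[Section 10.1]{Ox}}]\label{camion}
Two totally unimodular matrices that agree modulo $2$ differ only by multiplying some rows and columns by $-1$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{free}]
Let $f$ be a fine map, and take $N$ and $g$ from Lemma \ref{inverse}. By Lemma \ref{retract}, the group $H=\pi_1(C)$ is spatial. So it is torsion-free, and $\pi_2(C)$ is finitely generated by Lemma \ref{wedge}. As $H$ acts freely on $\wt C$, every non-empty finite set of faces of $\wt C$ has trivial stabiliser.

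Lift $f$ and $g$ to maps $\tilde f\colon\wt C\to\wt N$ and $\tilde g\colon\wt N\to\wt C$ of the universal covers so that $\tilde g\tilde f$ sends every point into its carrier. Then both statements of Lemma \ref{inverse} hold for the lifts, and $\tilde f$ is proper.

If $x$ is central in a face $\tau$ and $\tilde f(x)=\tilde f(x')$, then $x'\in\tau$. Indeed, as $f$ is fine, $x'$ lies in the interior of a lift of the same face of $C$, and this lift meets $\tau$ in the point $\tilde g\tilde f(x)$.

Let $Z=H_2(\wt C;\F_2)=\pi_2(C)/2\pi_2(C)$. We regard its elements as finite sets of faces. Fix a base point in $\wt N\setminus\tilde f(\wt C)$. For $z\in Z$ and $p\notin\tilde f(z)$, let $w(p)(z)$ be the mod $2$ intersection number of $\tilde f(z)$ with a path from the base point to $p$. This is well defined, as $\wt N$ is simply connected. For $p\notin\tilde f(\wt C)$ we obtain a linear functional $w(p)$ on $Z$.

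Define a graph $D$ as follows. Its vertices are the linear functionals on $Z$, and its edges are the faces of $\wt C$. The ends of a face $\tau$ are the values of $w$ just off the two sides of $\tilde f(\tau)$ at a generic central point.

These two values differ by the functional $e_\tau$ that tests whether $\tau\in z$. If $\tau\notin z$, then the image of the central part of $\tau$ is connected and misses $\tilde f(z)$, so $w(\cdot)(z)$ is constant near it. Hence the restriction of the ends to $\ker e_\tau$ does not depend on the chosen central point, and neither does the unordered pair of ends. A change of base point adds a constant to $w$, so $H$ acts on $D$ by affine maps, compatibly with its action on the faces.

\begin{sublem}\label{cuts}
The elements of $Z$ are exactly the finite cuts of $D$.
\end{sublem}
\begin{proof}
Each $z\in Z$ is the cut given by evaluating the vertices at $z$.

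Conversely, let a finite cut be given by a function $\chi\colon V(D)\to\F_2$. We have to show that it contains an even number of the faces at each edge $e$ of $\wt C$. Only finitely many vertices of $D$ matter for this. So we may replace $\chi$ by a function that depends only on the values at finitely many cycles $z_1,\dots,z_m$. It suffices to show that the cut of this new function $\chi$ is a cycle.

The function $\chi\circ w$ is defined and locally constant outside $\tilde f(z_1\cup\dots\cup z_m)$. Subdivide so that $\tilde f$ is simplicial. By general position, distinct triangles of the subdivision have distinct images. Let $c$ be the sum of those triangles across whose images $\chi\circ w$ changes. Then $\tilde f(c)$ is a finite mod $2$ cycle, and so $\tilde g\tilde f(c)$ represents an element of $Z$.

The coefficient of a face $\tau$ in this element is the local degree of $\tilde g\tilde f(c)$ at the barycentre of $\tau$. By Lemma \ref{inverse}, only the central part of $\tau$ contributes, and $\tilde g\tilde f$ has degree one on $\tau$. On the central part of $\tau$, the chain $c$ has coefficient one if $\chi$ separates the ends of $\tau$, and zero otherwise. So this element of $Z$ is the cut of $\chi$.
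\end{proof}

Thus $Z$ is the direct sum of the spaces of finite cuts of the components of $D$. As it is a finitely generated module, it is spanned by the cuts of some bounded size. Apply Theorem \ref{dicks} to one component from each $H$-orbit, with its stabiliser acting. We obtain an $H$-invariant set of bonds that spans $Z$, and that on each component comes from a tree as in Theorem \ref{dicks}. Every invariant subset again comes from such trees, by contracting edges, and finitely many orbits suffice to span. Let $\Bc$ be an invariant spanning subset with as few orbits as possible.

\begin{sublem}\label{basis}
The set $\Bc$ is a basis of $Z$.
\end{sublem}
\begin{proof}
Suppose that $b_1+\dots+b_m=0$ for distinct $b_i\in\Bc$. We may assume that they belong to one component of $D$, with tree $S$ and map $\phi$, and we regard them as edges of $S$. The $2$-colouring of $S$ that changes exactly across the $b_i$ is constant on the image of $\phi$. So some component $Q$ of $S-\{b_1,\dots,b_m\}$ misses this image.

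Every edge of $S$ has image vertices on both sides. Hence every edge of $Q$ lies on a path between two of the $b_i$, and $Q$ is finite. So $S$ has a vertex $s$ of finite degree outside the image of $\phi$. The bonds at $s$ sum to zero, and the stabiliser of $s$ is trivial.

As $S$ is connected and not all its vertices are in the orbit of $s$, some edge $b$ joins $s$ to a vertex outside that orbit. No other edge at $s$ is a translate of $b$. So $b$ is a sum of bonds from other orbits, and its orbit can be removed from $\Bc$. This contradicts the choice of $\Bc$.
\end{proof}

To pass from $\F_2$ to the integers, we orient $D$ on finite sets of edges.

\begin{sublem}\label{orient}
Let $C_0$ be a finite subcomplex of $\wt C$, and let $D_0$ be obtained from $D$ by contracting all edges that are not faces of $C_0$. For some orientation of $D_0$, the integral $2$-cycles of $C_0$ are exactly the coboundaries of the integer-valued functions on $V(D_0)$.
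\end{sublem}
\begin{proof}
By Lemma \ref{inverse}, every finite subcomplex of $\wt C$ is dominated by a neighbourhood of its image in $\wt N$. So its first homology is torsion-free, by Lemma \ref{torsion}.

For a set $E$ of faces of $C_0$, the cokernel of the coordinate projection $H_2(C_0)\to\Z^E$ injects into $H_1(C_0-E)$, where $C_0-E$ is obtained by deleting these open faces. So the cokernel is torsion-free, and the projection is an isomorphism whenever it is one over the rationals. Hence $H_2(C_0)$ has a basis given by the rows of a matrix $[\,I\mid A\,]$ whose maximal minors are all $0$ or $\pm1$. This matrix is totally unimodular.

As $H_1(C_0)$ is torsion-free, the rows span $H_2(C_0;\F_2)$ modulo $2$. By Sublemma \ref{cuts}, this is the cut space of $D_0$. So the columns of $I$ form a spanning forest of $D_0$, and the rows are its fundamental cuts modulo $2$. The matrix of signed fundamental cuts, for any orientation of $D_0$, is totally unimodular too. By Theorem \ref{camion}, the two matrices agree up to the signs of rows after reorienting some edges.
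\end{proof}

By Sublemma \ref{orient}, every finite bond $b$ of $D$ is the support of an integral cycle $\hat b$ with coefficients $\pm1$, which is unique up to sign. Moreover, these cycles generate $\pi_2(C)$ as an abelian group.

Let $b$ be a finite bond, and write $b=b_1+\dots+b_m$ in $Z$ with distinct $b_i\in\Bc$. All these bonds lie in one component of $D$. Contract all edges of its tree other than $b_1,\dots,b_m$. Then $b$ is the cut of the proper $\{0,1\}$-colouring $\chi$ of the resulting finite tree. If $\chi_i$ is the indicator function of one side of $b_i$, then $\chi=\text{const}+\sum_i\pm\chi_i$ as integer-valued functions. Apply Sublemma \ref{orient} to a subcomplex containing all the $b_i$, and take coboundaries. This gives $\hat b=\sum_i\pm\hat b_i$.

So the cycles $\hat b$ with $b\in\Bc$ generate $\pi_2(C)$. They are linearly independent, since they are so modulo $2$. As $H$ permutes $\Bc$ freely, one such cycle from each orbit gives a basis of $\pi_2(C)$ over $\Z H$.
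\end{proof}

\subsection{Proof of Lemma \ref{corelemma} and Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{corelemma}]
Suppose that $C$ is homotopy equivalent to an embeddable $2$-complex. Then it is dominated by that complex. An embedding is a fine map, so $\pi_2(C)$ is free by Lemma \ref{free}.

Conversely, suppose that $C$ is dominated by an embeddable $2$-complex, which we may take to be connected. Passing to a regular neighbourhood, we see that $\pi_1(C)$ is a retract of a spatial group. So it is spatial by Lemma \ref{retract}. If $\pi_2(C)$ is free, then Lemma \ref{wedge} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may treat each component separately, so let $C$ be connected. By Observation \ref{isfine}, it has a fine map. By Lemma \ref{inverse}, it is dominated by a compact submanifold of $\R^3$, and hence by an embeddable $2$-complex. By Lemma \ref{free}, the module $\pi_2(C)$ is free. Now apply the Core Lemma.
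\end{proof}

\section{Further remarks on almost embeddable complexes}\label{further}

We first pass from $2$-complexes to polyhedra of any dimension.

\begin{proof}[Proof of Corollary \ref{quasi}]
Let $P$ be a finite simplicial complex that quasi-embeds in $\R^3$. Then so does each of its subpolyhedra. The proof of Lemma \ref{inverse}, with a smaller $\delta$, shows that each of them is dominated by a compact submanifold of $\R^3$. Hence $P$ contains no non-zero mod $2$ $3$-cycle. In particular, it has dimension at most three.

No triangle of $P$ lies in three tetrahedra. Otherwise $P$ would contain the cone over $K_{3,3}$ as a subpolyhedron. The deleted join of this cone is $S^1*S^1*S^0=S^4$, so by the Borsuk--Ulam theorem it does not almost embed in $\R^3$; see \cite[Chapter 5]{Mat}.

It follows that every non-empty set of tetrahedra of $P$ has a triangle that lies in exactly one of them. So $P$ collapses to a $2$-dimensional subcomplex. This subcomplex quasi-embeds, and Theorem \ref{main} applies to it.
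\end{proof}

Next we give the details for Example \ref{dunwoody}. Dunwoody \cite{Dun} constructed a $2$-complex $C$ whose fundamental group is the trefoil group and for which $\pi_2(C)$ is stably free but not free. The wedge of $C$ with suitably many $2$-spheres dominates $C$ and has free second homotopy module. By Lemma \ref{wedge}, this wedge is homotopy equivalent to an embeddable $2$-complex. By the Core Lemma, $C$ is not. In particular, the eighth barycentric subdivision of a triangulation of $C$ does not almost embed in $\R^3$.

Finally, when a neighbourhood of the complex is determined by its homotopy type, we obtain an embedding of the complex itself.

\begin{prop}\label{exact}
Let $X$ be a compact, orientable, irreducible $3$-manifold with non-empty incompressible boundary and no essential annulus. Let $C$ be a $2$-complex that is a spine of $X$. Then the following are equivalent:
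\begin{enumerate}
\item[(1)] $C$ embeds in $\R^3$;
\item[(2)] the eighth barycentric subdivision of $C$ almost embeds in $\R^3$;
\item[(3)] $\pi_1(C)$ is a retract of a spatial group.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Observation \ref{isfine} and Lemma \ref{inverse}. Assume (3). We may assume that $X$ is not a ball, so that $\pi_1(X)$ is one-ended. By Lemmas \ref{retract} and \ref{spatial}, the aspherical manifold $X$ is homotopy equivalent to an aspherical submanifold $Y$ of $S^3$. This submanifold is irreducible, and its boundary is incompressible because its group is one-ended.

Johannson's theorem \cite{Joh} says that a homotopy equivalence between Haken manifolds with incompressible boundary is homotopic to a homeomorphism if one of them has no essential annulus. So $X$ is homeomorphic to $Y$, and $C\subseteq X$ embeds in $\R^3$.
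\end{proof}

\end{document}
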